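\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ass}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\Sl}{\Sigma_{\mathrm{lin}}}
\newcommand{\ho}{\hat\omega}
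\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Deterministic equivalent of the Conjugate Kernel: a short proof]{A short proof of the deterministic equivalent of the Conjugate Kernel matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chouard obtained a quantitative deterministic equivalent for the Stieltjes transform and the resolvent of the Conjugate Kernel of a multi-layer random neural network of linear width. We give a short and self-contained proof of this theorem. It rests on one leave-one-out identity, averaged over the whole network, and needs neither concentration of quadratic forms nor a contraction argument. It also gives smaller error terms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A feed-forward neural network transforms its input by alternating linear maps with a non-linear function acting on each coordinate. Before training, the linear maps are random, and so is the Gram matrix of the transformed samples, known as the Conjugate Kernel. We are interested in its spectrum when the widths of the layers are comparable to the number $n$ of samples.

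For one layer and Gaussian data, the limiting eigenvalue distribution was computed in \cite{PW17}, and \cite{BP21} treated more general entries by the method of moments. The resolvent approach goes back to \cite{LLC18}, where the data are deterministic. Networks of any fixed depth were then studied in \cite{FW20}. It is shown there that approximate orthogonality of the samples passes from one layer to the next, and that each layer acts on the spectrum by an affine map followed by a free convolution with a Mar\v{c}enko-Pastur distribution.

To reach the eigenvectors one needs a deterministic equivalent of the whole resolvent. For sample covariance matrices with concentrated samples, such results are proved in \cite{LC18} and, with polynomial dependence on the spectral parameter, in \cite{Cho22}. Starting from the latter, Chouard \cite[Theorem 7.2]{Cho23} obtained a deterministic equivalent for multi-layer networks with Lipschitz activations, biases and random data. A related theorem, also based on \cite{Cho22}, appears in \cite{SCDL23}. Later work has used heavier methods to obtain finer information, namely outliers of the Conjugate Kernel \cite{WWF24} and optimal local laws for sample covariance matrices with dependent coordinates \cite{FMPW26,MM26}.

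This article gives a short proof of Chouard's theorem, stated below as Theorem \ref{main}. No deterministic equivalent is quoted from the literature. We only use Gaussian concentration, the norm of a Gaussian matrix, the orthogonality of Hermite polynomials, and the equation that defines the free convolution. Our error terms are smaller than the original ones. If $\epsilon_n$ measures the lack of orthogonality of the data, the Stieltjes transform converges as soon as $\epsilon_n\to0$, where \cite{FW20,Cho23} ask for $\epsilon_n=o(n^{-1/4})$. The statement printed in \cite{Cho23} has a misprinted power of $n$ and omits a mild hypothesis used in its proof. Both points are discussed after Theorem \ref{main}.

The layer-by-layer scheme is that of \cite{FW20,Cho23}. Three observations shorten it.

First, we average over all the layers at once and work in spectral norm. The scalar that appears in the leave-one-out formula is a diagonal entry of the co-resolvent, an object we borrow from \cite{Cho22}. Its variance is therefore controlled by the concentration of the network, which is part of the theorem anyway, and H\"older's inequality does the rest. This removes the Hanson-Wright inequality and the variance estimates of \cite{Cho22}. It also removes the study of random deterministic equivalents in \cite{Cho23}, since every spectral parameter that we meet is deterministic.

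Second, an approximate solution of the Mar\v{c}enko-Pastur equation at $z$ is the exact solution at a nearby point. This device is due to Haagerup and Thorbj\o rnsen \cite{HT05}, in another setting. Applied once per layer, it replaces both the contraction argument of \cite{Cho22} and the regularity theorem for the free convolution in \cite{Cho23}.

Third, the covariance of a layer is expanded in Hermite polynomials as in \cite{WZ21,Cho23}, but the whole remainder is bounded by its row sums. No estimate on Hadamard powers is needed, and this is the source of the better rates.

\subsection{Overview of the article}
Section \ref{S2} collects elementary tools. Section \ref{S3} linearizes the covariance of a function of a Gaussian vector. Section \ref{S4} proves a deterministic equivalent for sample covariance matrices whose population covariance is random. Section \ref{S5} checks its hypotheses for one layer, and Section \ref{S6} states and proves the main theorem. The Appendix contains two counterexamples, which are not used in the proof.

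\subsection{General notations and definitions}
All objects depend on $n$, which is taken large enough, and we mostly omit this index. The letters $C,c$ stand for positive constants that may change from line to line. They depend on the depth, the activations and the variances, which are fixed, and on the constants in the assumptions.

We write $\|\cdot\|$ for the Euclidean and spectral norms and $\|\cdot\|_F$ for the Frobenius norm. We fix a sequence $\epsilon=\epsilon_n\to0$ such that $\sqrt{\log n/n}\le C\epsilon$, and for $M\in\R^{n\times n}$ we set
\[ \|M\|_\epsilon=\|M\|+\Big(\sum_i M_{ii}^2\Big)^{1/2}+\epsilon^{-1}\max_{i,j}|M_{ij}| . \]
Approximate orthogonality in the sense of \cite{FW20} means that a Gram matrix is at bounded distance from a multiple of $I$ in this norm.

The spectral parameter $z$ lies in the upper half-plane $\C^+$, and $\eta=\Im z$. The Stieltjes transform of a measure $\mu$ is $g_\mu(z)=\int(t-z)^{-1}\mu(dt)$. A real symmetric matrix $M$ has an empirical spectral distribution $\mu_M$, a Stieltjes transform $g_M=g_{\mu_M}$, and a resolvent $G_M(z)=(M-z)^{-1}$ of norm at most $1/\eta$. Finally, $\cN$ is a standard Gaussian variable, $(Z|\cB)$ is the variable $Z$ under $\Pp(\cdot|\cB)$, and $a+b\mu$ is the image of $\mu$ by $t\mapsto a+bt$.

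\section{Technical tools}\label{S2}

\subsection{Concentration framework}
We use the vocabulary of \cite{LC18,Cho23}.

\begin{defi}
For a random vector $Z$, we write $Z\propto\cE(s)$ if
\[ \Pp\big(|\phi(Z)-\E\phi(Z)|\ge t\big)\le Ce^{-t^2/(Cs^2)} \]
for all $t\ge0$ and all complex $1$-Lipschitz functions $\phi$. We write $Z\in M\pm\cE(s)$, with $M$ deterministic, if $|\phi(Z)-\phi(M)|$ obeys this bound for all linear $1$-Lipschitz $\phi$. For matrices, the first notion refers to the Frobenius norm and the second to the spectral norm.
\end{defi}

A standard Gaussian vector is $\propto\cE(1)$ \cite{Led01}. So is a pair of independent $\cE(1)$ vectors, as one sees by conditioning on one of them. If a scalar $\alpha$ satisfies $\Pp(|\alpha-a|\ge t)\le Ce^{-t^2/(Cs^2)}$, then $\E|\alpha-a|^k\le C_ks^k$. Up to a change of $C$, the center $a$ can then be moved by $Cs$, in particular to $\E\alpha$. Consequently
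\begin{equation}\label{recenter}
Z\propto\cE(s)\ \text{ and }\ \|\E Z-M\|\le s'\quad\Longrightarrow\quad Z\in M\pm\cE(s+s').
\end{equation}

\begin{lem}\label{cond}
Let $Z\propto\cE(1)$. Let $Z'$ take its values in a set $U$ and have a law at most four times that of $Z$. If $F$ is $\lambda$-Lipschitz on $U$, then $F(Z')\propto\cE(\lambda)$.
\end{lem}

\begin{proof}
Let $\phi$ be $1$-Lipschitz. A real Lipschitz function on $U$ extends to the whole space with the same constant, so $\phi\circ F$ has a $2\lambda$-Lipschitz extension $h$. The tails of $h(Z')-\E h(Z)$ are at most four times those of $h(Z)-\E h(Z)$. It remains to move the center.
\end{proof}

\subsection{Polynomial bounds in $z$}
Let $\kappa(z)=1+|z|+1/\eta$. We denote by $O_z(\theta)$ a quantity whose modulus or spectral norm is at most $C\kappa(z)^p\,\theta$ on each strip $0<\eta\le A$. The constant $C$ may depend on $A$, but the exponent $p$ may not. This agrees with \cite[Definition 2.4]{Cho23}, because $c\kappa(z)\le|z|/\eta^2\le\kappa(z)^3$ on a strip. Two rules follow from the definition.
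\begin{enumerate}
\item[(R1)] If $w=w(z)\in\C^+$ satisfies $\Im w\le C$ and $\kappa(w)=O_z(1)$, then any $O_w(\theta)$ is $O_z(\theta)$.
\item[(R2)] To show that an $O_z(1)$ quantity is $O_z(\theta)$, one may assume that $\kappa(z)^p\theta\le c$, for any fixed $p$ and $c$. Indeed, $1\le\kappa(z)^p\theta/c$ otherwise.
\end{enumerate}

\begin{lem}[as in \cite{Cho22}]\label{lip}
The maps $Y\mapsto G_{Y^\top Y/d}(z)$ and $Y\mapsto G_{YY^\top/d}(z)$ are $O_z(d^{-1/2})$-Lipschitz for the Frobenius norm.
\end{lem}

\begin{proof}
By transposition it suffices to treat the first map. If $G$ and $G'$ are the images of $Y$ and $Y'$, then
\[ G-G'=d^{-1}G\big[Y^\top(Y'-Y)+(Y'-Y)^\top Y'\big]G' . \]
Both $\|GY^\top\|^2/d$ and $\|Y'G'\|^2/d$ are at most $\sup_{t\ge0}t/|t-z|^2=O_z(1)$.
\end{proof}

\subsection{Free convolution with a Mar\v{c}enko-Pastur distribution}
Let $c\le\gamma\le C$, and let $\mu$ be a probability measure on $\R^+$. For $w\in\C^+$, set
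\[ \Phi_\mu(w)=w-\gamma w-\gamma w^2g_\mu(w)=w+\gamma\int\Big(t-\frac{t^2}{t-w}\Big)\mu(dt). \]
The probability measure $\chi=\MP(\gamma)\boxtimes\mu$ on $\R^+$ is classically defined as follows \cite{MP67,SB95,Sil95}: $\check\chi=(1-\gamma)\delta_0+\gamma\chi$ is a probability measure, and
\begin{equation}\label{MP}
\omega(z)=-1/g_{\check\chi}(z)\quad\text{is the only solution in $\C^+$ of}\quad\Phi_\mu(\omega)=z .
\end{equation}
Since we rely on uniqueness, let us recall its proof. Taking imaginary parts shows that any solution satisfies $\gamma\int t^2|t-\omega|^{-2}\mu(dt)<1$. Two distinct solutions would satisfy $\gamma\int t^2(t-\omega)^{-1}(t-\omega')^{-1}\mu(dt)=1$, which contradicts the Cauchy-Schwarz inequality.

\begin{lem}\label{sub}
\begin{enumerate}
\item Let $\nu$ be a probability measure on $\R^+$ and $w=-1/g_\nu(z)$. Then $\Im w\ge\eta$. If $\nu([0,C])\ge1/2$, then also $\kappa(w)\le C'\kappa(z)^3$ for all $z\in\C^+$.
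\item If the measures $\mu$ form a tight sequence, so do $\check\chi$ and $\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The quantity $\Im g_\nu(z)=\eta\int|t-z|^{-2}\nu(dt)$ is at least $\eta|g_\nu(z)|^2$. Under the extra hypothesis it is also at least $\eta/(2(C+|z|)^2)$.

(2) With $m=g_{\check\chi}(z)$, equation \eqref{MP} reads $1+zm=\gamma\int\frac{tm}{1+tm}\mu(dt)$. Let $z\to-x<0$, where $0<m\le1/x$. We get $\int\frac{t}{t+x}\check\chi(dt)\le\gamma\int\frac{t}{t+x}\mu(dt)$, and the right-hand side tends to $0$ uniformly in $n$ as $x\to\infty$.
\end{proof}

\section{Covariance matrices of functions of Gaussian vectors}\label{S3}

Let $\|f\|_\cH^2=\E f(\cN)^2$, and let $\zeta_r(f)$ be the coefficients of $f$ in the orthonormal Hermite basis $1,\ t,\ (t^2-1)/\sqrt2,\dots$ If $\cN_1,\cN_2$ are jointly Gaussian standard variables with correlation $\rho$, then \cite[Section 11.2]{OD14}
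\begin{equation}\label{mehler}
\E\big[f_1(\cN_1)f_2(\cN_2)\big]=\sum_{r\ge0}\zeta_r(f_1)\zeta_r(f_2)\rho^r .
\end{equation}

\begin{prop}\label{lin}
Let $f$ be Lipschitz with $\zeta_0(f)=0$, and write $\zeta_r=\zeta_r(f)$. Let $\xi\in\R^n$ be a centered Gaussian vector with covariance $I+\Delta$, where $\|\Delta\|_\epsilon\le C$. Then the matrix $M=\E[f(\xi)f(\xi)^\top]-\|f\|_\cH^2I-\zeta_1^2\Delta$ satisfies
\[ \|M\|_\epsilon\le C,\qquad\|M\|\le C(\epsilon+\zeta_2^2),\qquad\|M\|_F\le C\sqrt n\,\epsilon . \]
\end{prop}

\begin{proof}
Let $s_i=(1+\Delta_{ii})^{1/2}$ and $f_i(t)=f(s_it)$. Since $f$ is Lipschitz, $\|f_i-f\|_\cH\le C|\Delta_{ii}|\le C\epsilon$. Let $v_i=\zeta_0(f_i)$, let $T$ be the diagonal matrix with entries $\zeta_1(f_i)/s_i$, and define $R$ by
\[ M=vv^\top+(T\Delta T-\zeta_1^2\Delta)+R . \]

The function $s\mapsto\E f(s\cN)=\int f(t)e^{-t^2/2s^2}dt/(s\sqrt{2\pi})$ is smooth on $(0,\infty)$. At $s=1$ it vanishes and has derivative $\sqrt2\,\zeta_2$. Hence $|v_i|\le C(|\zeta_2|+\epsilon)|\Delta_{ii}|$, and
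\[ \|vv^\top\|=\|vv^\top\|_F=\|v\|^2\le C(\epsilon+\zeta_2^2)\le C\sqrt n\,\epsilon . \]
Since $\|T-\zeta_1I\|\le C\epsilon$, the second term has spectral norm at most $C\epsilon$, and so Frobenius norm at most $C\sqrt n\,\epsilon$.

On the diagonal, $M_{ii}=\|f_i\|_\cH^2-\|f\|_\cH^2-\zeta_1^2\Delta_{ii}$, so $|M_{ii}|$ and $|R_{ii}|$ are at most $C|\Delta_{ii}|$. For $i\ne j$, we use \eqref{mehler} with $\rho=\Delta_{ij}/(s_is_j)$:
\[ |R_{ij}|=\Big|\sum_{r\ge2}\zeta_r(f_i)\zeta_r(f_j)\rho^r\Big|\le(\zeta_2^2+C\epsilon)\rho^2+\|f_i\|_\cH\|f_j\|_\cH|\rho|^3\le C(\epsilon+\zeta_2^2)\Delta_{ij}^2 . \]
Now each row of $\Delta$ satisfies $\sum_j\Delta_{ij}^2\le\|\Delta\|^2\le C$. Therefore
\[ \sum_j|R_{ij}|\le C(\epsilon+\zeta_2^2),\qquad\sum_jR_{ij}^2\le C\epsilon^2 . \]
The spectral norm of a symmetric matrix is at most its largest absolute row sum, so the bounds on $\|M\|$ and $\|M\|_F$ follow. Finally, the three terms have entries at most $C\epsilon$, and $|M_{ii}|\le C|\Delta_{ii}|$. This gives $\|M\|_\epsilon\le C$.
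\end{proof}

\section{Deterministic equivalent of sample covariance matrices}\label{S4}

\subsection{Setting}
Let $Y\in\R^{d\times n}$ be random, with $c\le\gamma=n/d\le C$. We set $K=Y^\top Y/d$ and $\check K=YY^\top/d$, and denote their resolvents at $z$ by $G$ and $\check G$. Let $X$ be another random variable, and let $\E_X$ be the conditional expectation given $X$. Let $1/n\le\theta\le\theta'$.

\begin{ass}\label{A4}
\begin{enumerate}
\item Given $X$, the rows of $Y$ are i.i.d., and the first row $y^\top$ satisfies $\E_X|u^\top y|^4\le C\|u\|^4$ for all $u\in\C^n$. In particular $\Sigma=\E_X[yy^\top]$ has norm at most $C$.
\item $\Var\check G_{11}=O_z(\theta^2)$.
\item There is a random positive semi-definite matrix $S$ with $\|S\|\le C$, $\|\Sigma-S\|_F\le C\sqrt n\,\theta$ and $\|\Sigma-S\|\le C\theta'$.
\item $\E g_S(z)=g_\mu(z)+O_z(\theta)$ and $\E G_S(z)=\bH(z)+O_z(\theta')$, for a deterministic probability measure $\mu$ on $\R^+$ and a deterministic matrix function $\bH$.
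\end{enumerate}
\end{ass}

\subsection{The leave-one-out identity}
Define the deterministic numbers
\[ \hat m=\E g_{\check K}(z),\qquad\ho=-1/\hat m . \]
The measure $\E\mu_{\check K}$ has mean $\E\Tr\Sigma/d\le C$. By Markov's inequality and Lemma \ref{sub}(1), $\Im\ho\ge\eta$ and $\kappa(\ho)=O_z(1)$.

\begin{lem}\label{loo}
Under Assumptions \ref{A4}(1) and (2), $z\,\E G=\ho\,\E G_\Sigma(\ho)+O_z(\theta)$.
\end{lem}

\begin{proof}
Let $G_-$ be the resolvent of $K-yy^\top/d$, and let $\beta=-z\check G_{11}$. The rows are exchangeable, so $\E\beta=-z\hat m=z/\ho$. We have $G_--G=G_-yy^\top G/d$. Moreover $YGY^\top/d=I+z\check G$, whose first entry gives $y^\top Gy/d=1-\beta$. Hence
\[ Gy=\beta\,G_-y,\qquad G_--G=\beta\,G_-yy^\top G_-/d . \]
Given $X$, the rows play symmetric roles and $y$ is independent of $G_-$. Therefore
\[ I+z\,\E_XG=\E_X[GK]=\E_X[Gyy^\top]=\E_X[\beta\,G_-yy^\top]=\E[\beta]\,\E_X[G]\,\Sigma+R, \]
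where
\[ R=\E_X\big[(\beta-\E\beta)\,G_-yy^\top\big]+\frac{\E\beta}{d}\,\E_X\big[\beta\,G_-yy^\top G_-\big]\,\Sigma . \]
For a unit vector $u$, the variables $u^\top y$ and $u^\top G_-y$ have conditional $L^4$ norms at most $C$ and $C/\eta$. We test $R$ against two unit vectors and use H\"older's inequality with exponents $2,4,4$. Since $|\beta|\le|z|/\eta$, this gives
\[ \|R\|\le O_z(1)\,\big(\E_X|\beta-\E\beta|^2\big)^{1/2}+O_z(1/d),\qquad\text{so}\qquad\E\|R\|=O_z(\theta). \]
As $\E[\beta]\Sigma-z=(z/\ho)(\Sigma-\ho)$, our identity can be written $z\,\E_XG=(I-R)\,\ho\,G_\Sigma(\ho)$. It remains to take expectations.
\end{proof}

\subsection{Deterministic equivalent}
Let $\chi=\MP(\gamma)\boxtimes\mu$, and let $\omega=\omega(z)$ be as in \eqref{MP}.

\begin{thm}\label{step}
Under Assumptions \ref{A4}, $\E g_K(z)=g_\chi(z)+O_z(\theta)$. If moreover $z^{-1}\omega\,\bH(\omega)=O_z(1)$, then $\E G=z^{-1}\omega\,\bH(\omega)+O_z(\theta')$.
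\end{thm}

\begin{proof}
Both errors are $O_z(1)$. By (R2), we may thus assume that each of the finitely many $O_z(\theta)$ terms below is smaller than any prescribed $c\kappa(z)^{-p}$.

The resolvent identity gives $|g_\Sigma(\ho)-g_S(\ho)|\le\|\Sigma-S\|_F/(\sqrt n\,\eta^2)$. So the trace of Lemma \ref{loo} reads $z\,\E g_K(z)=\ho\,\E g_S(\ho)+O_z(\theta)$. The matrices $K$ and $\check K$ have the same non-zero eigenvalues, hence
\begin{equation}\label{co}
1+z\hat m=\gamma\big(1+z\,\E g_K(z)\big).
\end{equation}
Multiplying by $\ho$, we obtain $\Phi_{\E\mu_S}(\ho)=z+O_z(\theta)$. If $\Im\ho\ge1$, then $|\Phi_{\E\mu_S}(\ho)-\ho|\le\gamma\int(t+t^2)\,\E\mu_S(dt)\le C$. Thus $\Im\ho\le C$ in all cases. By (R1) we may use Assumption \ref{A4}(4) at $\ho$, and we find
\[ z':=\Phi_\mu(\ho)=z+O_z(\theta). \]
In particular $\Im z'\ge\eta/2$. By the uniqueness in \eqref{MP}, $\hat m$ is \emph{exactly} $g_{\check\chi}(z')$. With $m=g_{\check\chi}(z)$, it follows that
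\[ |\hat m-m|\le2|z'-z|/\eta^2=O_z(\theta). \]
By \eqref{co}, $\hat m-m=\gamma(\E g_K(z)-g_\chi(z))$, which proves the first claim.

Since $1/|\hat m|=O_z(1)$, we have $|\hat m-m|\le|\hat m|/2$. Hence $|\omega|\le2|\ho|$ and $\omega-\ho=O_z(\theta)$. So $\eta\le\Im\omega\le C$, and (R1) applies to $\omega$ as well. We now use in turn Lemma \ref{loo}, the resolvent identity for $\Sigma$ and $S$, the resolvent identity for $\ho$ and $\omega$, and Assumption \ref{A4}(4). Up to errors $O_z(\theta')$, they give
\[ z\,\E G\ \approx\ \ho\,\E G_\Sigma(\ho)\ \approx\ \ho\,\E G_S(\ho)\ \approx\ \omega\,\E G_S(\omega)\ \approx\ \omega\,\bH(\omega).\qedhere \]
\end{proof}

\section{Single-layer neural network with deterministic data}\label{S5}

\subsection{Setting}
Let $X\in\R^{d_0\times n}$ be deterministic, and let $K_X=X^\top X/d_0$. Let $W\in\R^{d\times d_0}$ and $B,D\in\R^{d\times n}$ be independent, with i.i.d.\ centered Gaussian entries of variances $\sigma_W^2>0$ and $\sigma_B^2,\sigma_D^2\ge0$. We consider
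\[ Y=f\big(WX/\sqrt{d_0}+B\big)+D,\qquad K=Y^\top Y/d,\qquad\Sigma=\E K, \]
where $f$ acts entry-wise. Given $\sigma_X^2$, we define
\begin{equation}\label{param}
\begin{gathered}
\tilde\sigma^2=\sigma_W^2\sigma_X^2+\sigma_B^2,\qquad\tilde f(t)=f(\tilde\sigma t),\qquad\sigma_Y^2=\|\tilde f\|_\cH^2+\sigma_D^2,\\
\fb=\zeta_1(\tilde f)^2\sigma_W^2/\tilde\sigma^2,\qquad\fa=\sigma_Y^2-\fb\,\sigma_X^2 .
\end{gathered}
\end{equation}
Here $\tilde\sigma>0$ is understood. Note that $\fa\ge0$, since $\zeta_1(\tilde f)^2\le\|\tilde f\|_\cH^2$. We set $\Sl=\fa I+\fb K_X$.

\subsection{Linearization and propagation of the approximate orthogonality}
The second part of the next statement is a version of the propagation results in \cite{FW20,Cho23}.

\begin{prop}\label{layer}
Assume that $f$ is Lipschitz, $\zeta_0(\tilde f)=0$, $c\le n/d\le C$ and $\|K_X-\sigma_X^2I\|_\epsilon\le C$. Then the following holds, with constants uniform in $X$.
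\begin{enumerate}
\item The rows of $Y$ are i.i.d.\ copies of a vector $y$ such that $\E|u^\top y|^4\le C\|u\|^4$ for $u\in\C^n$. Moreover
\[ \|\Sigma-\Sl\|\le C\big(\epsilon+\zeta_2(\tilde f)^2\big),\qquad\|\Sigma-\Sl\|_F\le C\sqrt n\,\epsilon . \]
\item $\|K-\sigma_Y^2I\|_\epsilon\le C$ with probability at least $1-C/n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A row of $WX/\sqrt{d_0}+B$ is a centered Gaussian vector with covariance $\tilde\sigma^2(I+\Delta)$, where $\Delta=\sigma_W^2\tilde\sigma^{-2}(K_X-\sigma_X^2I)$. Since $\Sl=\sigma_Y^2I+\zeta_1(\tilde f)^2\Delta$, the difference $\Sigma-\Sl$ is the matrix $M$ of Proposition \ref{lin} for $\tilde f$. This gives the two bounds, and also $\|\Sigma-\sigma_Y^2I\|_\epsilon\le C$. As $\|K_X\|\le C$, the matrix $Y$ is a $C$-Lipschitz function of $(W,B,D)$, so $Y\propto\cE(1)$. The fourth moment bound follows, because $|\E u^\top y|^2\le\|\Sigma\|\,\|u\|^2$.

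(2) It suffices to bound $\|K-\Sigma\|_\epsilon$. For a real unit vector $u$, let
\[ r(u)=\|Yu\|/\sqrt d-(u^\top\Sigma u)^{1/2}. \]
The variable $\|Yu\|/\sqrt d$ is $\propto\cE(n^{-1/2})$. Its $L^2$ norm is $(u^\top\Sigma u)^{1/2}$, and differs from its mean by at most its standard deviation. Hence
\[ \Pp\big(|r(u)|\ge t\big)\le Ce^{-nt^2/C}. \]
We use this inequality three times, each time outside an event of probability at most $C/n$.

A union bound over a $1/2$-net of the sphere with at most $5^n$ points, with $t$ a large constant, gives $\|K\|\le C$. It follows that $|u^\top(K-\Sigma)u|\le C|r(u)|$ for every unit vector $u$.

A union bound over the vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$, with $t=C\sqrt{\log n/n}$, then gives $\max_{i,j}|(K-\Sigma)_{ij}|\le C\epsilon$ by polarization.

Finally, $(\sum_ir(e_i)^2)^{1/2}$ has second moment at most $C$, and is a $d^{-1/2}$-Lipschitz function of $Y$. It is therefore at most $C$ except with exponentially small probability. This yields $\sum_i(K-\Sigma)_{ii}^2\le C$.
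\end{proof}

\section{Multi-layer neural network model}\label{S6}

\subsection{Setting}
Let $X_0\in\R^{d_0\times n}$ be random and let $\sigma_{X_0}^2>0$. For $1\le l\le L$, let
\[ X_l=f_l\big(W_lX_{l-1}/\sqrt{d_{l-1}}+B_l\big)+D_l\in\R^{d_l\times n}. \]
The Conjugate Kernels are $K_l=X_l^\top X_l/d_l$, for $0\le l\le L$. We apply \eqref{param} to layer $l$ with $\sigma_X=\sigma_{X_{l-1}}$. This defines $\tilde f_l$, $\fa_l$, $\fb_l$ and $\sigma_{X_l}=\sigma_Y$ by induction. The following are the hypotheses of \cite[Assumptions 7.1]{Cho23}.

\begin{ass}\label{A6}
\begin{enumerate}
\item $X_0$ and all the $W_l,B_l,D_l$ are independent. The latter have i.i.d.\ centered Gaussian entries of variances $\sigma_{W_l}^2>0$ and $\sigma_{B_l}^2,\sigma_{D_l}^2\ge0$.
\item Each $f_l$ is Lipschitz, with $\zeta_0(\tilde f_l)=0$, and $c\le\gamma_l=n/d_l\le C$ for $1\le l\le L$.
\item There is an event $\cB$ with $\Pp(\cB^c)\le C\sqrt{\log n}/n$ such that $(X_0|\cB)\propto\cE(1)$, and $\|K_0-\sigma_{X_0}^2I\|_\epsilon\le C$ on $\cB$.
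\item There are probability measures $\chi_0$ on $\R^+$, matrix functions $\bG_0$ with $\|\bG_0(z)\|\le1/\eta$, and sequences $0\le\theta_0\le\theta_0'$ such that
\[ \E g_{K_0}(z)=g_{\chi_0}(z)+O_z(\theta_0),\qquad\E G_{K_0}(z)=\bG_0(z)+O_z(\theta_0'). \]
\end{enumerate}
\end{ass}

For $l\ge1$, let $\chi_l=\MP(\gamma_l)\boxtimes(\fa_l+\fb_l\chi_{l-1})$, and let $\omega_l$ be the corresponding function \eqref{MP}. We set
\[ \bG_l(z)=\frac{\omega_l(z)}{z\,\fb_l}\,\bG_{l-1}\Big(\frac{\omega_l(z)-\fa_l}{\fb_l}\Big)\ \text{ if }\fb_l\ne0,\qquad\bG_l(z)=g_{\chi_l}(z)I\ \text{ if }\fb_l=0. \]
The error terms are
\[ \theta_l=\epsilon+|\zeta_1(\tilde f_l)|\,\theta_{l-1},\qquad\theta_l'=\epsilon+\zeta_2(\tilde f_l)^2+|\zeta_1(\tilde f_l)|\,\theta_{l-1}' . \]

\subsection{Deterministic equivalent and consequences}

\begin{thm}\label{main}
Under Assumptions \ref{A6}, there is an event $\cB'\subset\cB$ with $\Pp(\cB'^c)\le C\sqrt{\log n}/n$ such that, for $1\le l\le L$:
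\begin{enumerate}
\item $(X_l|\cB')\propto\cE(1)$, $(g_{K_l}(z)|\cB')\propto\cE(O_z(1/n))$ and $(G_{K_l}(z)|\cB')\propto\cE(O_z(1/\sqrt n))$.
\item $(g_{K_l}(z)|\cB')\in g_{\chi_l}(z)\pm\cE(O_z(\theta_l))$.
\item If the sequence of measures $\chi_0$ is tight, $(G_{K_l}(z)|\cB')\in\bG_l(z)\pm\cE(O_z(\theta_l'))$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The event $\cB'$.} Let $\cA_l=\{\|K_l-\sigma_{X_l}^2I\|_\epsilon\le C_l\}$, where $C_0$ is chosen so that $\cB\subset\cA_0$. By Proposition \ref{layer}(2), applied given $X_{l-1}$, we can choose $C_1,\dots,C_L$ in turn so that $\Pp(\cA_{l-1}\setminus\cA_l)\le C/n$.

On $\cB$ we have $d_0\ge\Tr K_0/\|K_0\|\ge cn$. A standard Gaussian $p\times q$ matrix has norm at most $C(\sqrt p+\sqrt q+t)$ with probability at least $1-2e^{-t^2}$ \cite[Theorem 4.4.5]{Ver18}. So the events $\{\|W_l\|\le C\sqrt{d_{l-1}}\}$ fail with probability at most $2e^{-n}$.

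Since $\cB$ need not be determined by $X_0$, we also introduce $\cB_0=\{\Pp(\cB|X_0)\ge1/2\}$. Markov's inequality gives $\Pp(\cB_0^c)\le2\Pp(\cB^c)$. Let $\cB'$ be the intersection of $\cB$ and all these events. Then
\[ \Pp(\cB'^c)\le C\sqrt{\log n}/n\le C\epsilon^2 . \]

\emph{Concentration.} Let $\Theta$ collect all the weights and biases. Let $Z$ be a pair made of independent copies of $(X_0|\cB)$ and $\Theta$, so that $Z\propto\cE(1)$. For a measurable set $A$, and $h(x)=\Pp((x,\Theta)\in A)$, we have
\[ \Pp\big((X_0,\Theta)\in A,\ \cB'\big)\le\E\big[\mathbf 1_{\cB_0}h(X_0)\big]\le2\,\E\big[\mathbf 1_{\cB}\,h(X_0)\big]\le2\,\Pp(Z\in A). \]
Hence the law of $((X_0,\Theta)|\cB')$ is at most four times that of $Z$. On $\cB'$, both $\|W_l\|$ and $\|X_{l-1}\|$ are at most $C\sqrt{d_{l-1}}$. Moreover
\[ \|WX-W'X'\|_F\le\|W\|\,\|X-X'\|_F+\|W-W'\|_F\,\|X'\| . \]
By induction, $X_l$ is a $C$-Lipschitz function of $(X_0,\Theta)$ on the set of values taken on $\cB'$. Lemmas \ref{cond} and \ref{lip}, with $|\Tr M|\le\sqrt n\|M\|_F$, now prove (1). They also show that the resolvent $\check G$ of $X_lX_l^\top/d_l$ satisfies
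\begin{equation}\label{var}
\E\big[\,|\check G_{11}-a|^2\,\big|\,\cB'\big]=O_z(1/n),\qquad\text{where }a=\E[\check G_{11}|\cB'].
\end{equation}

\emph{Expectations.} We use the following remark several times:
\begin{itemize}
\item[($*$)] for a variable bounded by $O_z(1)$, the expectations given any two events containing $\cB'$ differ by $O_z(\epsilon^2)$.
\end{itemize}
In view of ($*$), \eqref{recenter} and (1), statements (2) and (3) reduce to
\begin{equation}\label{ind}
\E g_{K_l}(z)=g_{\chi_l}(z)+O_z(\theta_l),\qquad\E G_{K_l}(z)=\bG_l(z)+O_z(\theta_l').
\end{equation}
If $\chi_0$ is tight, Lemma \ref{sub} gives $\kappa(\omega_l(z))\le C\kappa(z)^3$ for every $l$. By induction, $\|\bG_l(z)\|\le C\kappa(z)^p$ on all of $\C^+$, so $\bG_l(z)=O_z(1)$. This is our only use of tightness.

For $l=0$, \eqref{ind} is assumed. Suppose that it holds for $l-1$. We apply Theorem \ref{step} under $\Pp(\cdot|\cA_{l-1})$, with
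\[ X=X_{l-1},\quad Y=X_l,\quad S=\fa_lI+\fb_lK_{l-1},\quad\mu=\fa_l+\fb_l\chi_{l-1},\quad\theta=\theta_l,\quad\theta'=\theta_l' . \]
The event $\cA_{l-1}$ is determined by $X$, which is independent of $(W_l,B_l,D_l)$. So Proposition \ref{layer}(1) gives Assumptions \ref{A4}(1) and (3). Assumption \ref{A4}(2) follows from \eqref{var} and ($*$). It remains to check Assumption \ref{A4}(4).

If $\fb_l\ne0$, then $G_S(z)=\fb_l^{-1}G_{K_{l-1}}((z-\fa_l)/\fb_l)$. By the induction hypothesis, (R1) and ($*$), the assumption holds with $\bH(z)=\fb_l^{-1}\bG_{l-1}((z-\fa_l)/\fb_l)$. If $\fb_l=0$, it holds without error with $\bH=g_\mu I$, and \eqref{MP} can be rewritten as $z^{-1}\omega_l\,g_\mu(\omega_l)=g_{\chi_l}(z)$.

In both cases $z^{-1}\omega_l\,\bH(\omega_l)=\bG_l(z)$. Theorem \ref{step} and ($*$) give \eqref{ind} for $l$. The first estimate in \eqref{ind} used neither the second one nor tightness.
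\end{proof}

\begin{rem}[Error terms]\label{errors}
With $\zeta_r=\zeta_r(\tilde f_l)$, the error terms of \cite[Theorem 7.2]{Cho23} start from $\theta_0,\theta_0'$ and are given by
\begin{align*}
\hat\epsilon_l&=\sqrt{\log n}/n+|\zeta_1|\,\hat\epsilon_{l-1}+\epsilon+\sqrt n\,\zeta_2^2\epsilon^2+\sqrt n\,\zeta_3^2\epsilon^3,\\
\hat\epsilon_l'&=1/\sqrt n+|\zeta_1|\,\hat\epsilon_{l-1}'+\epsilon+n\,\zeta_2^2\epsilon^2+n\,\zeta_3^2\epsilon^3 .
\end{align*}
Since $n\epsilon^2\ge1$, we have $\theta_l\le\hat\epsilon_l$ and $\theta_l'\le\hat\epsilon_l'$. Theorem \ref{main} therefore implies the original estimates. It shows in addition that $\zeta_3$ plays no role, and that $\zeta_2$ only affects the resolvent.

We have copied these formulas, and the layer indices, from \cite[Section 6]{Cho23}, to which the proof of Theorem 7.2 there refers. The display just before that theorem has $\sqrt n$ in place of $n$ in the second line. This is a misprint: the discussion that follows the theorem uses $n$, and the version with $\sqrt n$ is false by Section \ref{ex1}.
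\end{rem}

\begin{rem}[Tightness]\label{tight}
The proof in \cite{Cho23} tacitly uses a stronger hypothesis than tightness, since Lemma 4.9 there treats second moments as bounded. Some hypothesis is needed, by Section \ref{ex2}. However, \emph{statement (3) holds without it whenever its error $\theta_l'$ tends to $0$.}

Indeed, if no $\zeta_1(\tilde f_k)$ with $k\le l$ vanishes, then $\theta_0\to0$. For each fixed $x>0$, Assumptions \ref{A6}(3) and (4) then give
\[ \int\frac{t^2}{t^2+x^2}\,\chi_0(dt)=1-x\,\Im g_{\chi_0}(ix)\le C/x^2+o(1), \]
with $C$ independent of $x$, so $\chi_0$ is tight. If some $\zeta_1(\tilde f_k)$ vanishes, then $\bG_l$ and $\theta_l'$ do not depend on the objects in Assumption \ref{A6}(4). We may then replace $\chi_0$ and $\bG_0$ by the tight measures $\E\mu_{K_0}$ and by $\E G_{K_0}$.
\end{rem}

\section{Appendix: Two counterexamples}\label{S7}

In both examples $L=1$, $d_0=n$, $\sigma_{X_0}=\sigma_{W_1}=1$ and $\epsilon=\sqrt{\log n/n}$. There are no biases, and $X_0$ is deterministic.

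\subsection{The term $\zeta_2^2$ cannot be improved}\label{ex1}
Let $d_1=n$, $K_0=(1+n^{-1/2})I$ and $f_1(t)=|t|-\sqrt{2/\pi}$. Take $\chi_0=\mu_{K_0}$, $\bG_0=G_{K_0}$ and $\theta_0=\theta_0'=0$. Since $\zeta_1(f_1)=0$, the matrix $\bG_1$ is a multiple of $I$.

The entries of $X_1$ are i.i.d., with mean equivalent to $(2\pi n)^{-1/2}$. Hence $\Sigma=\E K_1$ has two distinct eigenvalues, whose difference tends to $1/(2\pi)$. At $z=i$ we have $1\le|\ho|\le C$, so the two eigenvalues of the normal matrix $\ho\,G_\Sigma(\ho)$ stay at distance at least $c$ from each other. Lemma \ref{loo}, with $\theta=\epsilon$, now gives $\|\E G_{K_1}(i)-\bG_1(i)\|\ge c$. The misprinted formula would bound this norm by $C\log n/\sqrt n$. This effect is related to the outliers that a non-zero $\zeta_2$ creates in \cite{BP22}.

\subsection{Tightness cannot be dropped}\label{ex2}
Let $n$ be even, $d_1=n/2$, $K_0=I$ and $f_1(t)=t$, so that $\fa_1=0$ and $\fb_1=1$. With $\theta_0=\theta_0'=1$, Assumption \ref{A6}(4) allows $\bG_0(z)=I/\eta$ and $\chi_0=\delta_{t_n}$, where $t_n\to\infty$. Then $\check\chi_1$ is a Mar\v{c}enko-Pastur distribution supported in $[ct_n,Ct_n]$. With $m=g_{\check\chi_1}(i)$, we find
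\[ \|\bG_1(i)\|=|m|/\Im m\ge ct_n . \]
But $\|G_{K_1}(i)\|\le1$ and $\theta_1'\le2$, so the conclusion of Theorem \ref{main}(3) fails.

\end{document}
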